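\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large A criterion for formal diagonalization of discrete Lax operators
and description of their centralizers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A necessary and sufficient condition is found for a discrete Lax operator to admit a formal diagonalization with local coefficients, or a formal block diagonalization with prescribed block sizes. No special form of the operator is assumed. The condition is that finitely many explicit matrices, independent of the dynamical variables, can be brought simultaneously to the required form. The same matrices determine the formal series commuting with a suitable power of the operator. When the characteristic elements of the operator span a space containing $sl_N$, the sufficient condition of Habibullin and Yangubaeva is proved to be necessary up to a gauge transformation. The Bogoyavlensky lattices, the dressing chain and two operators with a repeated exponent serve as examples.
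\end{abstract}

{\it Keywords:} Lax operator, formal diagonalization, characteristic element, monodromy matrix, centralizer, conserved densities

\medskip
PACS number: 02.30.Ik

\section{Introduction}

Formal expansions of eigenfunctions near a singular value of the spectral parameter are a standard source of conservation laws and symmetries in soliton theory. For differential Lax operators they are obtained by the formal diagonalization of Drinfeld and Sokolov \cite{DS}. For a discrete $N\times N$ system
\begin{equation}\label{ds}
y(n+1)=F([{\bf u}],\lambda)\,y(n)
\end{equation}
one considers the operator $L=D^{-1}F$, where $D$ is the shift in $n$, and looks for a formal series $T$ near $\lambda=\lambda_0$ such that $T^{-1}LT$ is diagonal or block diagonal. The difficulty lies in locality: each coefficient of $T$ must be a function of finitely many of the variables ${\bf u}(n+j)$.

Habibullin and Yangubaeva \cite{HY} constructed such a series when $F=PZ$, where $Z$ is a diagonal matrix of pairwise different powers of the parameter and $P$ is regular at $\lambda_0$ with nonzero leading principal minors. Habibullin and Poptsova \cite{HP} allowed repeated powers and obtained one block for each of them. They left open whether the form $PZ$ can always be reached. In Mikhailov's scheme \cite{Mik} a Darboux matrix is diagonalized together with a differential operator, and the coefficients contain derivatives of the fields.

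These results give sufficient conditions. They do not tell whether a block can be split further, or whether an operator outside their scope can be diagonalized in some other way. Inside a block every order of the expansion brings a new difference equation that must have a local solution, so the question involves infinitely many conditions.

We solve this problem for an arbitrary invertible potential $F$ with rational or meromorphic dependence on finitely many shifts of $\bf u$. From $F$ and one periodic sequence of numbers we compute a monodromy matrix $M$ and at most $N^2$ further matrices $B_k$, all depending on the spectral parameter only. The main result, Theorem~\ref{crit}, is the following.
\begin{quote}
\it $L$ has a formal block diagonalization with local coefficients and given block sizes if and only if the matrices $M,B_k$ have a simultaneous block diagonalization with these sizes.
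\end{quote}
For rational potentials this is a finite test. It detects diagonalizable operators to which the result of \cite{HY} does not apply in any gauge, and it also proves that certain diagonalizations do not exist.

Several earlier ideas are used. The preliminary splitting in Section~2 is the classical decomposition of a difference module by its Newton polygon \cite[Ch.~14]{Ked}, \cite{Sau}. Characteristic elements of zero-curvature representations and their cyclic spans are due to Marvan and Sakovich \cite{Mar,Sak}. Their discrete version was introduced by Igonin \cite{Ig1,Ig2}, who used it to characterize gauge trivial Lax pairs and to construct gauge invariants. His gauge transformations depend on a fixed finite set of variables, which is in general false for a diagonalizing series. The recovery of an invariant object from its value at a periodic point by means of homoclinic trajectories comes from non-abelian Liv\v{s}ic theory \cite{Par,Sad,CL}. The relation between the full algebra of characteristic elements and its block diagonal part is modelled on D'Addezio's parabolicity theorem for $F$-isocrystals \cite{DA}; that theorem is not used in the proofs.

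Section~2 reduces any operator to the form $PZ$. Section~3 studies the behaviour of the characteristic elements under formal conjugation. The series commuting with a power of $L$ are described in Section~4, and the criterion is proved in Section~5. Examples are given in Section~6.

\section{Canonical form of discrete linear systems}

Let ${\bf u}=(u^1,\dots,u^d)$. The shifts ${\bf u}_j={\bf u}(n+j)$, $j\in\mathbb Z$, are independent variables, and $D{\bf u}_j={\bf u}_{j+1}$. The field $\mathcal F$ of {\it local functions} consists either of the rational functions of finitely many ${\bf u}_j\in\Omega=\CC^d$, or of the meromorphic functions of finitely many ${\bf u}_j$ ranging in a domain $\Omega\subset\CC^d$. All proofs apply to both choices.

Put $z=\lambda-\lambda_0$, or $z=\lambda^{-1}$ if $\lambda_0=\infty$, and let
\[
\K=\bigcup_{q\ge1}\mathcal F((z^{1/q})),\qquad
\Bbbk=\bigcup_{q\ge1}\CC((z^{1/q})).
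\]
The field $\Bbbk$ is algebraically closed and consists of the $D$-invariant elements of $\K$. By $\ord X$ we denote the least exponent of $z$ in a series or matrix $X$. Convergence $X_m\to0$ means $\ord X_m\to+\infty$. Every limit below is taken inside one complete field $\mathcal F((z^{1/q}))$. A matrix $H$ is {\it unimodular} if $\ord H\ge0$ and $\ord H^{-1}\ge0$. Multiplication by such a matrix preserves orders.

A series has {\it finite range} if all its coefficients depend on the same finite set of variables. We write $\partial_j$ for any one of the $d$ derivatives $\partial/\partial u_j^\alpha$. The index $\alpha$ is suppressed, and statements involving $j$ are meant for all $\alpha$. For every $X$ over $\K$, locality of the coefficients gives
\begin{equation}\label{loc}
\partial_jD^mX\to0\quad\mbox{as}\quad |m|\to\infty .
\end{equation}
If $X$ has finite range, the left side vanishes for large $|m|$.

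Throughout the paper $F$ is an invertible matrix of finite range over $\mathcal F((z))$. A {\it formal block diagonalization of type} $(N_1,\dots,N_t)$ is a matrix $T\in GL_N(\K)$ such that the potential $D(T)^{-1}FT$ of $T^{-1}LT$ is block diagonal with blocks of these sizes. Formal triangularization is defined in the same way. The transition matrices of (\ref{ds}) are given by
\[
\Phi_0=I,\qquad \Phi_{m+1}=D^m(F)\Phi_m,\quad m\in\mathbb Z,
\]
so that $L^m=D^{-m}\Phi_m$.

\begin{pro}\label{can}
There is a matrix $G\in GL_N(\K)$ of finite range such that
\begin{equation}\label{PZ}
G^{-1}LG=D^{-1}PZ,\qquad Z=\diag(z^{s_1}I_{\nu_1},\dots,z^{s_l}I_{\nu_l}),
\end{equation}
where $s_1<\dots<s_l$ are rational, $\ord P\ge0$, and the leading principal minors $\Delta_i$ of $P$ of sizes $\nu_1+\dots+\nu_i$, $1\le i\le l$, have order zero.
\end{pro}

\begin{proof}
Let $F$ depend only on ${\bf u}_j$ with $j\le r$, and take the row
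$\xi=(u^1_{r+N},u^1_{r+2N},\dots,u^1_{r+N^2})$.
The entries of $D^m\xi$, $0\le m<N$, are $N^2$ different variables, none of which occurs in the invertible matrices $\Phi_0,\dots,\Phi_{N-1}$. The determinant with rows $D^m(\xi)\Phi_m$ is therefore a nonzero polynomial in these variables. Hence (\ref{ds}) is equivalent to a scalar equation for $\varphi=\xi y$,
\begin{equation}\label{scal}
\varphi_N+b_{N-1}\varphi_{N-1}+\dots+b_0\varphi=0,\qquad b_0\ne0,
\end{equation}
where $\varphi_j=D^j\varphi$. Any other finite range row over $\mathcal F((z))$ with nonzero determinant can replace $\xi$.

Set $b_N=1$. Let $\eta$ be the Newton polygon, that is, the largest convex function on $[0,N]$ with $\eta(j)\le\ord b_j$. Put
\[
\gamma_j=\eta(j-1)-\eta(j),\qquad \beta_j=z^{-\eta(j)}b_j,\qquad
w_j=z^{\eta(j)}\varphi_{j-1}.
\]
Then $\gamma_1\ge\dots\ge\gamma_N$, and $\ord\beta_j\ge0$ with equality at the vertices of the polygon. Equation (\ref{scal}) becomes
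\[
Dw_j=z^{\gamma_{j+1}}w_{j+1}\quad(1\le j<N),\qquad
Dw_N=-\sum_{j=1}^N\beta_{j-1}z^{\gamma_j}w_j .
\]
Its matrix is a companion matrix multiplied on the right by $\diag(z^{\gamma_j})$. The minor of the companion matrix in the rows and columns $k+1,\dots,N$ equals $\pm\beta_k$, so it has order zero when $k<N$ is a vertex. Reversing the order of $w_1,\dots,w_N$ gives (\ref{PZ}).
\end{proof}

Thus the special form of \cite{HP} can always be reached if poles and fractional powers are allowed in the gauge transformation. If $F$ is rational in $\lambda$, then $G$ is rational in some $z^{1/q}$. No fractional powers appear when the $s_i$ are integers.

The next statement is Theorem~1 of \cite{HP}, with additional information on the coefficients that we shall need.

\begin{pro}\label{block}
Given a representation (\ref{PZ}), there are $T\in GL_N(\K)$ and a unimodular matrix $h=\diag(h_1,\dots,h_l)$ with blocks of sizes $\nu_i$ such that
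\begin{equation}\label{L0}
L_0:=T^{-1}LT=D^{-1}hZ .
\end{equation}
The coefficients of $T^{\pm1}$ and $h^{\pm1}$ are polynomials in the shifts of the coefficients of $G^{\pm1}$, $P$ and $\Delta_i^{-1}$.
\end{pro}

\begin{proof}
For $l=1$ take $T=G$. Otherwise write $Z=z^{s_1}\diag(I,Z')$, where $\ord Z'>0$, and split $P$ into four blocks accordingly. The equation
\[
X=D^{-1}\left[(P_{21}+P_{22}Z'X)(P_{11}+P_{12}Z'X)^{-1}\right]
\]
is solved by iteration, since its right side is a contraction on matrices of nonnegative order. Put $h_1=P_{11}+P_{12}Z'X$ and $P'=P_{22}-D(X)P_{12}$. In the same way solve
\[
Y=h_1^{-1}\left(D(Y)P'-P_{12}\right)Z' .
\]
Conjugation by
$\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)
\left(\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right)$
turns the potential $PZ$ into $z^{s_1}\diag(h_1,P'Z')$. At $z=0$ the matrix $P'$ is the Schur complement of $P_{11}$, and its relevant leading minors are the values of $\Delta_i/\Delta_1$. Induction on $l$ completes the construction. The only functions inverted in it are the leading coefficients of the $\Delta_i$.
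\end{proof}

For $v\ne0$ the ratio $\ord(L^mv)/m$ tends to $s_i$ as $m\to+\infty$, where $i$ is the number of the first nonzero block of $T^{-1}v$. Hence the {\it exponents} $s_i$ and their multiplicities $\nu_i$ are invariant under conjugation by $GL_N(\K)$.

From now on $T$ and $h$ are those of Proposition~\ref{block}, and $[X]_0$ denotes the block diagonal part of $X$ for the partition $\nu_1,\dots,\nu_l$. We record one more standard property of this splitting.

\begin{lem}\label{grad}
Let a finite-dimensional coordinate space over $\K$ be a direct sum of coordinate subspaces $W_s$ labelled by different rational numbers. Let $\theta$ be a bijection, semilinear with respect to $D$ or $D^{-1}$, which preserves every $W_s$ and satisfies $\ord\theta x=\ord x+s$ on it. Then every $\theta$-invariant subspace $V$ is the sum of the spaces $V\cap W_s$.
\end{lem}

\begin{proof}
By dimension, $\theta V=V$. We work over a complete field $\mathcal F((z^{1/q}))$ over which $V$ and $\theta$ are defined. Put $o(x)=\sup_{v\in V}\ord(x-v)$, which is finite exactly when $x\notin V$. For $x\in W_s$ define $o_s(x)$ by the same formula with $v\in V\cap W_s$. Then $o_s(\theta x)=o_s(x)+s$.

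The functions $e^{-o}$ and $e^{-o_s}$ are norms on $W_s/(V\cap W_s)$. Norms on a finite-dimensional space over a complete field are equivalent, so $o(\theta^mx)=ms+O(1)$ for $x\in W_s\setminus V$. Suppose that $x=\sum x_s\in V$ has components outside $V$, and let $s$ be their least label. Then $o(\theta^mx)=ms+O(1)$ is finite for large $m$, contrary to $\theta^mx\in V$.
\end{proof}

\section{Characteristic elements of the Lax operator}

Put $\Gamma_{j,m}=\Phi_m^{-1}\partial_j\Phi_m$. The {\it characteristic elements} of $L$ are
\begin{equation}\label{C}
C_j=\sum_{m\in\mathbb Z}\Phi_{m+1}^{-1}\,\partial_j(D^mF)\,\Phi_m .
\end{equation}
The sum is finite and its general term is $\Gamma_{j,m+1}-\Gamma_{j,m}$. Thus $C_j=\Gamma_{j,m}-\Gamma_{j,-m}$ for large $m$. If $F$ depends only on ${\bf u}_0$, then $C_0=F^{-1}\partial_0F$. In general $FC_0F^{-1}$ is the matrix introduced in \cite{Ig1}. From $D\Phi_m=\Phi_{m+1}F^{-1}$ we obtain
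\begin{equation}\label{shift}
C_{j+1}=\theta(C_j),\qquad \theta(X):=L^{-1}XL=F^{-1}D(X)F .
\end{equation}
Let $\g$ be the linear span over $\K$ of all the $C_j$.

\begin{lem}\label{lie}
The space $\g$ is spanned by the $C_j$ with $0\le j<N^2$. It is a $\theta$-invariant Lie algebra.
\end{lem}

\begin{proof}
Let $\g^{(m)}$ be the span of the $C_j$ with $0\le j<m$. For some $m\le N^2$ we have $\g^{(m+1)}=\g^{(m)}$. By (\ref{shift}), $\theta$ maps this space into itself, hence onto itself. It therefore contains every $C_j$.

Choose a basis $E_k$ of $\g$ of finite range. For each $m$ the matrices $\theta^mE_k=\Phi_m^{-1}D^m(E_k)\Phi_m$ also form a basis, so any $X\in\g$ can be written as $\sum x_k\theta^mE_k$. For large $|m|$ we have $\partial_jD^mE_k=0$, and then
\[
\partial_jX+[\Gamma_{j,m},X]=\sum_k(\partial_jx_k)\,\theta^mE_k\in\g .
\]
Subtracting these relations for $m$ and $-m$ gives $[C_j,X]\in\g$.
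\end{proof}

The matrix $h$ need not have finite range, but it too has characteristic elements. Define $H_0=I$ and $H_{m+1}=D^m(h)H_m$. All $H_m$ are unimodular, so by (\ref{loc}) the sum (\ref{C}) with $h,H_m$ in place of $F,\Phi_m$ converges. Hence there exist limits
\[
\tilde\Gamma_j^\pm=\lim_{m\to\pm\infty}H_m^{-1}\partial_jH_m,\qquad
\tilde C_j:=\tilde\Gamma_j^+-\tilde\Gamma_j^- .
\]
They are block diagonal, and the computation that gave (\ref{shift}) applies again:
\begin{equation}\label{tshift}
\ord\tilde C_j\ge0,\qquad H_m\tilde C_jH_m^{-1}=D^m\tilde C_{j-m}.
\end{equation}

\begin{lem}\label{levi}
For every $j$ one has $\tilde C_j=[T^{-1}C_jT]_0$ and $T\tilde C_jT^{-1}\in\g$.
\end{lem}

\begin{proof}
Since $\Phi_m=D^m(T)H_mZ^mT^{-1}$ and $Z$ commutes with block diagonal matrices,
\[
T^{-1}\Gamma_{j,m}T=Z^{-m}H_m^{-1}Q_mH_mZ^m+H_m^{-1}\partial_jH_m-T^{-1}\partial_jT ,
\]
where $Q_m=(D^mT)^{-1}\partial_jD^mT\to0$. The block diagonal part of the first term on the right is $H_m^{-1}[Q_m]_0H_m$, and it tends to zero. Take block diagonal parts, subtract the identities for $m$ and $-m$, and let $m\to+\infty$. This proves the first assertion.

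The space $T^{-1}\g T$ is invariant under $X\mapsto(hZ)^{-1}D(X)hZ$. This map adds $s_{i'}-s_i$ to the order of the block $(i,i')$. Group the blocks according to the value of $s_{i'}-s_i$. Lemma~\ref{grad} shows that $T^{-1}\g T$ contains the block diagonal part of each of its elements, which proves the second assertion.
\end{proof}

\section{Formal series commuting with the Lax operator}

Fix any representation (\ref{PZ}). Fix also a basis $E_1,\dots,E_g$ of $\g$ consisting of finite range matrices over $\mathcal F((z))$, for instance a basis chosen among the $C_j$. Let $\delta$ be a nonzero $g\times g$ minor of the $g\times N^2$ array of their entries; put $\delta=1$ if $g=0$.

Let $a=(a_j)_{j\in\mathbb Z}$ be a sequence of points of $\Omega$ with $a_{j+p}=a_j$. A series $X$ is {\it holomorphic at $a$} if all its coefficients are holomorphic at ${\bf u}_j=a_j$. It then has a value $X(a)$ over $\Bbbk$. We call $a$ an {\it admissible background of period $p$} if
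\begin{equation}\label{adm}
G^{\pm1},\quad P,\quad \Delta_i^{-1},\quad E_k,\quad \delta^{-1}
\end{equation}
and all their shifts are holomorphic at $a$. The same is then true of $F^{\pm1}$, $T^{\pm1}$ and $h^{\pm1}$, by (\ref{PZ}) and Proposition~\ref{block}.

Admissible backgrounds exist for every sufficiently large $p$. Indeed, the series (\ref{adm}) have finite range, so they involve only $p_0$ consecutive variables ${\bf u}_j$ for some $p_0$. If $p\ge p_0$, periodicity imposes no relation on these variables, and the excluded sequences lie in a countable union of proper analytic subsets of $\Omega^p$. If $F$ is rational in the variables and in $\lambda$, and $G$, $E_k$ are constructed as above, all coefficients in (\ref{adm}) have powers of a single polynomial as denominators. It is then enough that the $p$ shifts of this polynomial do not vanish at $a$. Smaller periods, including $p=1$, may also be admissible.

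Define the monodromy matrix
\begin{equation}\label{M}
M=\Phi_p(a).
\end{equation}
We have $M=T(a)AZ^pT(a)^{-1}$, where $A=H_p(a)$ is block diagonal and unimodular. The eigenvalues of $A$ have order zero, so $M$ has exactly $\nu_i$ eigenvalues of order $ps_i$. Let $\Pi_i$ be the spectral projector of $M$ onto the sum of the corresponding generalized eigenspaces, and put
\begin{equation}\label{B}
B_k=\sum_{i=1}^l\Pi_iE_k(a)\Pi_i,\qquad k=1,\dots,g .
\end{equation}
The substitutions $z^{1/q}\mapsto e^{2\pi \sqrt{-1}/q}z^{1/q}$ fix $M$ and preserve orders, so they fix each $\Pi_i$. Hence $M$ and $B_k$ are matrices over $\CC((z))$. They are computed without the series $T$, although
\begin{equation}\label{tE}
B_k=T(a)\tilde E_k(a)T(a)^{-1},\qquad \tilde E_k:=[T^{-1}E_kT]_0 .
\end{equation}

Let $\mathcal Z(L^p)$ be the $\Bbbk$-algebra of all matrices over $\K$ commuting with $L^p$. Such centralizers are the source of higher symmetries in \cite{DS} and \cite[\S6]{HY}.

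\begin{thm}\label{cent}
Let $a$ be an admissible background of period $p$. Every $X\in\mathcal Z(L^p)$ is holomorphic at $a$. The map $X\mapsto X(a)$ is an isomorphism of $\mathcal Z(L^p)$ onto the algebra of matrices over $\Bbbk$ that commute with $M,B_1,\dots,B_g$.
\end{thm}

\begin{proof}
After conjugation by $T$ we may replace $L$, $M$, $B_k$ by $L_0$, $AZ^p$, $\tilde E_k(a)$. In this proof $m$ runs over the multiples of $p$.

{\it Step 1. Evaluation is defined and injective.}
Let $X\ne0$ commute with $L_0^p$, so that $D^p(X)H_pZ^p=H_pZ^pX$. For a nonzero block $(i,i')$ of $X$, comparison of orders gives $s_i=s_{i'}$. Thus $X$ is block diagonal, and
\begin{equation}\label{inv}
X=H_m^{-1}D^m(X)H_m .
\end{equation}
Multiplying by a power of $z$, assume $\ord X=0$. Fix $\kappa>0$. Modulo $z^\kappa$ the matrix $X$ depends only on the ${\bf u}_j$ with $j$ in a finite interval $J$. Choose $m$ such that $J+m$ does not meet $J$.

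Modulo $z^\kappa$ the identity (\ref{inv}) involves finitely many variables, and $H_m^{\pm1}$ are holomorphic in a polydisc around $a$. Give the variables with $j\notin J$ values in this polydisc at which $D^mX \bmod z^\kappa$ is holomorphic and has a nonzero leading coefficient. The left side of (\ref{inv}) does not change. The right side becomes holomorphic at $(a_j)_{j\in J}$ and nonzero there. As $\kappa$ is arbitrary, $X$ is holomorphic at $a$, and $X(a)\ne0$.

{\it Step 2. The value commutes with $AZ^p$ and $\tilde E_k(a)$.}
For $AZ^p$ this follows from $(D^pX)(a)=X(a)$. Differentiation of (\ref{inv}) gives
\[
\partial_jX+[H_m^{-1}\partial_jH_m,X]=H_m^{-1}(\partial_jD^mX)H_m\to0 .
\]
Subtracting the limits for $m\to+\infty$ and $m\to-\infty$, we get
\begin{equation}\label{comm}
[\tilde C_j,X]=0 .
\end{equation}
By Lemma~\ref{levi} each $\tilde E_k$ is a linear combination of the $\tilde C_j$. So $[\tilde E_k,X]=0$, and we evaluate this at $a$.

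{\it Step 3. The scattering matrix.}
Conversely, let a matrix $X^0$ over $\Bbbk$ commute with $AZ^p$ and all $\tilde E_k(a)$. We may assume $\ord X^0\ge0$. It commutes with the spectral projectors of $AZ^p$, so it is block diagonal and commutes with $Z$ and with $A$.

For a finite interval $J$, let $\rho_J$ be the substitution ${\bf u}_j=a_j$ for all $j\notin J$. It is defined on series holomorphic at $a$ and commutes with $\partial_j$ for $j\in J$. For every such series $Y$,
\begin{equation}\label{far}
\rho_JD^mY\to Y(a)\quad\mbox{as}\quad|m|\to\infty .
\end{equation}
Since $H_{m+p}=D^m(H_p)H_m$ and $\rho_JD^mH_p\to A$, and all factors are unimodular, the limits
\[
\Psi_\pm=\lim_{m\to\pm\infty}\rho_J(H_m)^{-1}A^{m/p}
\]
exist. They play the role of Jost solutions. The matrices $\Psi_\pm$ and their inverses are holomorphic at $a$, and
\[
\Psi_\pm(a)=I,\qquad \partial_j\Psi_\pm=-\rho_J(\tilde\Gamma_j^\pm)\Psi_\pm\quad(j\in J).
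\]
Therefore $S=\Psi_+^{-1}\Psi_-$ satisfies $S(a)=I$ and $\partial_jS=K_jS$ for $j\in J$, where by (\ref{tshift})
\begin{equation}\label{K}
K_j=\Psi_+^{-1}\rho_J(\tilde C_j)\Psi_+
=\lim_{m\to+\infty}A^{-m/p}\,\rho_J(D^m\tilde C_{j-m})\,A^{m/p}.
\end{equation}

We show that $[K_j,X^0]=0$. By Lemma~\ref{levi}, for every $i\in\mathbb Z$ we can write $T\tilde C_iT^{-1}=\sum_kf_{ik}E_k$. Cramer's rule with the minor $\delta$ expresses $f_{ik}$ as a linear combination of the entries of $\tilde C_i$. The coefficients of this combination do not depend on $i$ and are holomorphic at $a$. Since $\tilde C_i$ is holomorphic at $a$ and $\ord\tilde C_i\ge0$, the $f_{ik}$ are holomorphic at $a$ and their orders are bounded below uniformly in $i$. Conjugating by $T$ and taking block diagonal parts gives $\tilde C_i=\sum_kf_{ik}\tilde E_k$. Consequently
\[
[\rho_JD^m\tilde C_{j-m},X^0]=\sum_k\rho_J(D^mf_{j-m,k})\,[\rho_JD^m\tilde E_k,X^0].
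\]
By (\ref{far}) the commutators on the right tend to $[\tilde E_k(a),X^0]=0$, while the scalar factors remain bounded. The matrix $A$ is unimodular and commutes with $X^0$, so (\ref{K}) gives $[K_j,X^0]=0$.

It follows that $Q=[S,X^0]$ satisfies $\partial_jQ=K_jQ$ for $j\in J$, and $Q(a)=0$. By induction all partial derivatives of $Q$ vanish at $a$. Hence $Q=0$.

{\it Step 4. Construction of a local series.}
The equality $[S,X^0]=0$ means that $\Psi_+X^0\Psi_+^{-1}=\Psi_-X^0\Psi_-^{-1}$. Since $X^0$ commutes with $A$, this common value is
\begin{equation}\label{XJ}
X^J=\lim_{m\to+\infty}\rho_J(H_m^{-1}X^0H_m)=\lim_{m\to-\infty}\rho_J(H_m^{-1}X^0H_m).
\end{equation}
Fix $\kappa>0$, and let $h^{\pm1}\bmod z^\kappa$ depend only on ${\bf u}_j$ with $|j|\le\ell$. The first limit in (\ref{XJ}) shows that $X^J\bmod z^\kappa$ does not depend on ${\bf u}_j$ with $j<-\ell$. The second shows that it does not depend on ${\bf u}_j$ with $j>\ell$. Moreover $\rho_JX^{J'}=X^J$ for $J\subset J'$. So $X^J\bmod z^\kappa$ is the same for all $J\supset[-\ell,\ell]$.

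Thus, as $J$ exhausts $\mathbb Z$, the matrices $X^J$ converge to a block diagonal matrix $X$ over $\K$, and $X(a)=X^0$. Finally, $H_{m+p}=D^p(H_m)H_p$ and $\rho_{J+p}D^p=D^p\rho_J$ imply
\[
X^{J+p}=\rho_{J+p}(H_p)^{-1}\,D^p(X^J)\,\rho_{J+p}(H_p).
\]
In the limit $X=H_p^{-1}D^p(X)H_p$. Since $X$ commutes with $Z$, it commutes with $L_0^p$.
\end{proof}

\section{Criterion of formal diagonalization}

\subsection{Arbitrary operators}

\begin{thm}\label{crit}
Let $a$ be an admissible background whose period $p$ is $1$ or a prime greater than $N$; such backgrounds always exist. Let $M,B_k$ be the matrices (\ref{M}), (\ref{B}). For any partition $N=N_1+\dots+N_t$ the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ has a formal block diagonalization of type $(N_1,\dots,N_t)$.
\item[(ii)] One matrix from $GL_N(\Bbbk)$ conjugates all of $M,B_1,\dots,B_g$ to block diagonal matrices with blocks of sizes $N_1,\dots,N_t$.
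\end{enumerate}
The equivalence remains true if fractional powers of $z$ are forbidden in both conjugating matrices. In particular, $L$ is formally diagonalizable if and only if $M,B_1,\dots,B_g$ commute pairwise and each of them is diagonalizable over $\Bbbk$.
\end{thm}

\begin{proof}
Let $\Bbbk'$ be $\Bbbk$ in the first version of the statement and $\CC((z))$ in the second. Let $\mathcal A$ be, respectively, $\mathcal Z(L^p)$ or its subalgebra of series with integer powers. The substitutions $z^{1/q}\mapsto e^{2\pi\sqrt{-1}/q}z^{1/q}$ preserve $\mathcal Z(L^p)$ and commute with the injective map $X\mapsto X(a)$. Hence $X$ has integer powers exactly when $X(a)$ has. In both versions, therefore, Theorem~\ref{cent} identifies $\mathcal A$ with the algebra of matrices over $\Bbbk'$ commuting with $M$ and the $B_k$.

Evaluation preserves the rank of an idempotent, because the rank equals the trace. So (ii) says that $I$ is a sum of orthogonal idempotents of $\mathcal A$ with ranks $N_1,\dots,N_t$. The map $\theta$ from (\ref{shift}) is a $\Bbbk'$-algebra automorphism of $\mathcal A$ with $\theta^p=1$. Condition (i) says that such idempotents can be chosen in the fixed subalgebra $\mathcal A^\theta$. This proves (i)$\Rightarrow$(ii), and also the converse if $p=1$.

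Let $p>N$ be prime. We use standard facts on finite-dimensional algebras \cite{DK}: the Wedderburn and Skolem--Noether theorems, the lifting of complete systems of orthogonal idempotents modulo a nilpotent ideal, and the conjugacy, up to order, of any two complete systems of primitive orthogonal idempotents. Every finite-dimensional division algebra over $\Bbbk'$ is commutative; for $\CC((z))$ this follows from \cite{Lang}. Therefore
\[
\bar{\mathcal A}:=\mathcal A/\mathrm{rad}\,\mathcal A=\prod_i\mathrm{Mat}_{n_i}(\Bbbk_i),
\]
where the $\Bbbk_i$ are finite extensions of $\Bbbk'$. Every simple module occurs as a composition factor of the faithful module $(\Bbbk')^N$, so $\sum n_i[\Bbbk_i:\Bbbk']\le N<p$.

It follows that $\theta$ preserves each factor and acts trivially on its centre $\Bbbk_i$. On this factor it is conjugation by a matrix $b$ with $b^p=cI$, $c\in\Bbbk_i$. Since $c^{n_i}=(\det b)^p$ and $n_i$ is prime to $p$, the element $c$ is a $p$-th power in $\Bbbk_i$. After rescaling we have $b^p=I$, so $b$ is diagonalizable over $\Bbbk_i$. Thus $\bar{\mathcal A}$ has a complete system of primitive orthogonal idempotents fixed by $\theta$.

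The map $\mathcal A^\theta\to\bar{\mathcal A}^\theta$ is surjective, by averaging over the powers of $\theta$, and its kernel is nilpotent. The system therefore lifts to a complete orthogonal system in $\mathcal A^\theta$, whose members are primitive in $\mathcal A$. Now refine the idempotents given by (ii) to primitive ones, and conjugate the refined system to the lifted one. The original idempotents go to elements of $\mathcal A^\theta$ with the same ranks. This proves (i).
\end{proof}

{\bf Remark.} Let $F$ be rational in the variables and in $\lambda$. The test consists of finitely many steps: find (\ref{scal}) and its Newton polygon, select a basis among the $C_j$ with $0\le j<N^2$, choose $a$, and examine the matrices (\ref{M}), (\ref{B}). Their entries are algebraic functions of $\lambda$. The test is the same for both choices of $\mathcal F$. So if such an operator has a block diagonalization with meromorphic local coefficients, it has one of the same type with rational local coefficients.

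\begin{cor}\label{abel}
If all exponents at $\lambda_0$ coincide and $\g$ is not abelian, then $L$ is not formally diagonalizable at $\lambda_0$. In particular, for $N=2$ and non-abelian $\g$, the operator is formally diagonalizable exactly when $2\ord b_1<\ord b_0$.
\end{cor}

\begin{proof}
With one block, $\tilde C_j=T^{-1}C_jT$. If $L$ is diagonalizable, then by (\ref{comm}) these matrices commute with $N$ orthogonal idempotents of rank one, and hence with each other. For $N=2$ the inequality says that the two exponents are different, in which case Proposition~\ref{block} applies.
\end{proof}

\subsection{The case $\g\supset sl_N$ and conserved densities}

In this case no background is needed, and triangular forms can be treated as well. Let $V_i\subset\K^N$ be the span of the $i$-th block of columns of $T$.

\begin{thm}\label{sl}
Suppose that $\g$ contains all traceless matrices. Then every $L$-invariant subspace of $\K^N$ is a sum of some of the $V_i$, and $\mathcal Z(L)$ is spanned over $\Bbbk$ by the $l$ projectors of the decomposition $\K^N=\bigoplus V_i$. Moreover, the following are equivalent.
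\begin{enumerate}
\item[(a)] $L$ is formally diagonalizable.
\item[(b)] $L$ is formally triangularizable.
\item[(c)] All $b_j$ in (\ref{scal}) are nonzero, and $2\ord b_j<\ord b_{j-1}+\ord b_{j+1}$ for $0<j<N$.
\item[(d)] A gauge transformation of finite range with integer powers of $z$ brings $L$ to the form required in \cite{HY}, namely (\ref{PZ}) with integer $s_i$ and all $\nu_i=1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{levi} the span of the $\tilde C_j$ contains all traceless block diagonal matrices. An element of $\mathcal Z(L_0)$ is block diagonal and satisfies (\ref{comm}), so it is scalar on each block. These scalars are $D$-invariant. This proves the statement about $\mathcal Z(L)$.

By Lemma~\ref{grad} an $L_0$-invariant subspace is the sum of its intersections with the coordinate blocks. Let $U\ne0$ be one of them; then $H_mU=D^mU$ for all $m$. Let the columns of a matrix $R$ form a basis of $U$, and let $R'$ be a left inverse of $R$. For $v\in U$ we have $H_mv=D^m(R)x_m$, where the orders of $x_m=D^m(R')H_mv$ are bounded below. Differentiation gives
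\[
\partial_jv+H_m^{-1}(\partial_jH_m)v=H_m^{-1}\partial_j(D^mR)\,x_m+H_m^{-1}D^m(R)\,\partial_jx_m .
\]
The first term on the right tends to zero, and the second lies in $U$. A linear subspace is closed, so $\partial_jv+\tilde\Gamma_j^\pm v\in U$, and hence $\tilde C_jv\in U$. Thus $U$ is invariant under all traceless matrices of its block and must be the whole block.

Consequently (b) implies that all $\nu_i=1$. This means that every point $(j,\ord b_j)$ is a vertex of the Newton polygon, which is (c). Under (c) the numbers $\eta(j)$ are integers, so the construction in Proposition~\ref{can} gives (d). Finally, (d)$\Rightarrow$(a) is Proposition~\ref{block}, and (a)$\Rightarrow$(b) is immediate.
\end{proof}

When $L$ belongs to a Lax pair, the series $\log\det h_i$ generate conserved densities \cite{HY,HP}. One may look for further densities by solving matrix Riccati equations, that is, by passing to a block triangular form and taking determinants of its diagonal blocks. For $\g\supset sl_N$ this gives nothing new at $\lambda_0$. By Theorem~\ref{sl} each such block is gauge equivalent to a direct sum of some of the $z^{s_i}h_i$. Its determinant is therefore the product of their determinants and a factor $f/Df$, which contributes only a total difference to the logarithm.

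\section{Examples}

Below $e_i$ are the coordinate columns and $e_{ij}=e_ie_j^{\rm T}$.

\subsection{Bogoyavlensky lattices}

The lattice $u_t=u\sum_{k=1}^{N-1}(u_k-u_{-k})$ \cite{Bog} has, up to a shift of $u$, the spectral problem
\[
\varphi_N-\lambda\varphi_{N-1}+u\varphi=0,\qquad
F=\sum_{i<N}e_{i,i+1}-ue_{N1}+\lambda e_{NN}.
\]
Let $N\ge3$. We have $C_0=e_{11}/u$, and the action of $\theta$ is found from
\begin{gather*}
F^{-1}e_i=e_{i+1}\quad(i\le N-2),\qquad F^{-1}e_{N-1}=e_N+\frac{\lambda}{u}e_1,\\
e_j^{\rm T}F=e_{j+1}^{\rm T}\quad(j<N),\qquad e_N^{\rm T}F=\lambda e_N^{\rm T}-ue_1^{\rm T}.
\end{gather*}
Repeated application of $\theta$ shows that $\g$ contains $e_{11},\dots,e_{N-1,N-1}$ and $e_{NN}+(\lambda/u)e_{1N}$. Commuting the last matrix with $e_{11}$ gives $e_{1N}\in\g$, and so $e_{NN}\in\g$.

A Lie algebra containing all diagonal matrices contains every matrix unit that occurs in any of its elements. From $\theta(e_{1N})=\lambda e_{2N}-ue_{21}$ we get $e_{21}\in\g$, and further applications of $\theta$ give all $e_{i+1,i}$. Together with $e_{1N}$ these generate $sl_N$. Hence $\g=gl_N$.

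At a finite point all exponents are zero. At $\lambda=\infty$ they are $-1$ and $1/(N-1)$, with multiplicities $1$ and $N-1$. By Theorem~\ref{sl} the operator cannot be formally diagonalized, or even triangularized, at any point. Its block of size $N-1$ at infinity is irreducible. The example also shows that fractional powers in Proposition~\ref{can} cannot be avoided.

\subsection{Dressing chain}

The discrete part of the Lax pair of the dressing chain with constant parameter $\alpha$ is \cite[\S5.2]{HY}
\[
F=\begin{pmatrix}-f&1\\ f^2+\mu&-f\end{pmatrix},\qquad \mu=\lambda^2+\alpha .
\]
Here
\[
C_0=\frac1\mu\begin{pmatrix}f&-1\\ f^2-\mu&-f\end{pmatrix},\qquad C_1=F^{-1}D(C_0)F .
\]
At $f=0$ we have $C_0=-F/\mu$, and every matrix commuting with $F$ has equal diagonal entries. The diagonal entries of $DC_0$ are $\pm f_1/\mu$. Hence $[C_0,C_1]\ne0$.

The first component of $y$ satisfies $\varphi_2+(f+f_1)\varphi_1-\mu\varphi=0$. By Corollary~\ref{abel}, a diagonalization with coefficients depending on the shifts of $f$ exists exactly at the zeros of $\lambda^2+\alpha$. The diagonalization at $\lambda=\infty$ given in \cite{HY} uses the $x$-derivatives of $f$. We see that it cannot be replaced by one that uses only shifts.

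\subsection{Two operators with a repeated exponent}

Let $\Sigma$ interchange the factors of $\CC^2\otimes\CC^2$. For $\varepsilon=0,1$ consider
\[
F=\Sigma^\varepsilon\bigl(\Lambda(u)\otimes\Lambda(v)\bigr),\qquad
\Lambda(u)=\begin{pmatrix}\lambda+u&-1\\1&0\end{pmatrix},
\]
at $\lambda=\infty$. We have $\Lambda=\alpha\,\diag(z^{-1},z)\,\beta$ with
\[
\alpha=\begin{pmatrix}1+uz&0\\ z&(1+uz)^{-1}\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&-z(1+uz)^{-1}\\0&1\end{pmatrix}.
\]
The matrix $G=(\beta(u)\otimes\beta(v))^{-1}$ gives (\ref{PZ}) with $P=\Sigma^\varepsilon+O(z)$ and $Z=\diag(z^{-2},1,1,z^2)$. The exponents are gauge invariant, so neither operator satisfies the hypotheses of \cite{HY} in any gauge.

The two elements $C_0$ are $-e_{21}\otimes I$ and $-I\otimes e_{21}$. They lie in the $\theta$-invariant algebra $sl_2\otimes I+I\otimes sl_2$. The two elements $C_1$ have the same form, with $e_{21}$ replaced by $\Lambda^{-1}e_{21}\Lambda$. Two non-proportional nilpotent matrices generate $sl_2$, so for both values of $\varepsilon$
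\[
\g=sl_2\otimes I+I\otimes sl_2 .
\]
With a constant basis of $\g$, the background $u=v=0$ is admissible with $p=1$.

The matrix $\Lambda(0)$ has eigenvalues $\omega^{\pm1}$, where $\ord\omega=-1$. In its eigenbasis, taken in both factors,
\[
M=\Sigma^\varepsilon\diag(\omega^2,1,1,\omega^{-2}),
\]
and the $B_k$ span the same space as $\diag(1,1,-1,-1)$ and $\diag(1,-1,1,-1)$. By Theorem~\ref{crit} the operator with $\varepsilon=0$ is diagonalizable, as one also sees by diagonalizing the two factors. For $\varepsilon=1$ the matrices commuting with $M$ and the $B_k$ are $\diag(x_1,x_2,x_2,x_3)$, so the finest block diagonal form has type $(1,2,1)$.

Thus the exponents and the algebra $\g$ together do not decide the question, and the monodromy matrix is needed. The restriction on the period cannot be dropped either: for $\varepsilon=1$ and $p=2$ all the matrices $M$, $B_k$ are diagonal, although $L$ is not diagonalizable.

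\section{Conclusions}

The existence of a formal diagonalization of a discrete Lax operator, or of a block diagonalization of any prescribed type, has been reduced to the same question for finitely many matrices independent of the dynamical variables. This replaces the sufficient conditions of \cite{HY,HP} by a criterion valid for every invertible potential of finite range. For $\g\supset sl_N$ the criterion amounts to the inequalities of Theorem~\ref{sl}(c), and all formal invariant subspaces and all series commuting with $L$ are determined.

The results concern potentials without explicit dependence on $n$, and series whose coefficients depend on the shifts of the fields along the direction of the operator. The analogous problem for differential Lax operators is not treated here.

\end{document}
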